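\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\qd}{\quad Q.e.d.}
\newcommand{\B}{\mathbb{B}}
\begin{document}
\title[Yang-Mills fields of the Bergman metric]{The Dirichlet problem for Yang-Mills fields of the Bergman metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study boundary values $D_b$ of Yang-Mills fields $D$ on a smoothly bounded strictly pseudoconvex domain $\Omega\subset\mathbb{C}^n$ with its Bergman metric. We show that $\Lambda_\theta R^{D_b}=0$ whenever $D$ is continuous up to $\partial\Omega$. For $n\geq3$ we remove the hypothesis $i_TR^{D_b}=0$ from a theorem of Barletta, Dragomir and Urakawa, and we show that every connection with $\Lambda_\theta R^{D_b}=0$ is the boundary value of a Yang-Mills field defined near $\partial\Omega$. For $n=2$ we solve the Dirichlet problem on the whole of $\Omega$, for data of arbitrary size. For every $n\geq3$ the global problem is shown to have no solution for certain admissible data on the trivial bundle over the sphere.
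\end{abstract}
\maketitle

\section{Introduction}
Yang-Mills fields with prescribed boundary values have been studied mainly in two settings. On compact $4$-manifolds with boundary the Dirichlet problem was solved by A. Marini, \cite{Mar}, while in dimension $5$ minimizers may be singular (cf. M. Petrache \& T. Rivi\`ere, \cite{PeRi}). On conformally compact manifolds M. Usula, \cite{Usu}, solved it for data close to those of a nondegenerate solution, and formal solutions were built by A.R. Gover, E. Latini, A. Waldron \& Y. Zhang, \cite{GLWZ}.

The complex counterpart was taken up by E. Barletta, S. Dragomir \& H. Urakawa, \cite{BDU}, following the work of C.R. Graham \& J.M. Lee, \cite{GrLe}, on the scalar Laplacian. Let $D$ be a Yang-Mills field of the Bergman metric of $\Omega\subset\mathbb{C}^n$, in a holomorphic bundle, smooth up to the boundary and with boundary value $D_b$. Theorem 1 in \cite{BDU} states that, if $i_TR^{D_b}=0$, then $D_b$ is a pseudo Yang-Mills field exactly when $i_NR^D$ vanishes on the Levi distribution. (The identity behind it contains the factor $n-2$, so the argument yields both implications only for $n\geq3$.) We are not aware of an existence theory for general boundary connections in this setting.

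One would like to know precisely which connections on $\partial\Omega$ are boundary values. In section 4 we find the necessary condition $\Lambda_\theta R^{D_b}=0$ and free the theorem above from its hypothesis on $i_TR^{D_b}$. In section 5 we show that for $n\geq3$ there is no other condition near the boundary. The natural conjecture is then that the condition suffices on all of $\Omega$, as soon as the bundle extends. We prove this for $n=2$ (sections 6 and 7) and disprove it for every $n\geq3$ (section 8). The counterexample combines the stress-energy method of P. Price, \cite{Pri}, with dipole data of the kind used for harmonic maps by R. Hardt \& F-H. Lin, \cite{HaLi}. It excludes all smooth solutions, whether minimizing or not.

\section{Statement of main results}
Let $\Omega\subset\mathbb{C}^n$, $n\geq2$, be a smoothly bounded strictly pseudoconvex domain with Bergman kernel $K$ and Bergman metric $g$. Let $M=\partial\Omega$ and let $H$ be its Levi distribution. As in \cite{BDU}, we set $\varphi=-K(z,z)^{-1/(n+1)}$ and $\theta=\frac i2(\overline\partial-\partial)\varphi$, we denote by $T$ the characteristic direction, and $N=-JT$. We write $\langle\,,\rangle_H$ for the inner product of forms restricted to $H$, taken with the Levi form $G_\theta=\frac12d\theta(\cdot,J\cdot)$. (Our $d$ carries no numerical factor, and $|R|^2=\sum_{a<b}|R_{ab}|^2$.)

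All bundles are Hermitian and all connections are metric. No holomorphic structure is assumed. Let $F$ be a smooth bundle over $\overline\Omega$, or over a neighborhood of $M$ in $\overline\Omega$, and $E=F|_M$. A connection $D$, smooth away from $M$, has {\em boundary value} $D_b$ if its connection forms in smooth frames of $F$ extend continuously to $M$ and induce $D_b$ on $E$. Boundary values are always assumed smooth.

A {\em pseudo Yang-Mills field} is a critical point $D_b$ of
\[ \tfrac12\int_M\langle R^{D_b},R^{D_b}\rangle_H\;\theta\wedge(d\theta)^{n-1}. \]
Call a $1$-form $\beta$ horizontal if $\beta(T)=0$. Let $\delta_bR^{D_b}$ be the horizontal form such that $\int_M\langle\delta_bR^{D_b},\beta\rangle_H=\int_M\langle R^{D_b},d^{D_b}\beta\rangle_H$ for all horizontal $\beta$. The variations $f\theta$ and $\beta$ show that the Euler-Lagrange equations are
\begin{equation}\label{e:EL}
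\Lambda_\theta R^{D_b}=0,\qquad\delta_bR^{D_b}=0 .
\end{equation}
The first means $\langle R^{D_b},d\theta\rangle_H=0$, i.e. $R^{D_b}\wedge\theta\wedge(d\theta)^{n-2}=0$, and does not depend on the contact form. For $n=2$ it says that $R^{D_b}$ vanishes on $H$, and it implies the second.

\begin{theorem}\label{t:1}
Let $D$ be a Yang-Mills field of $g$ near $M$, with boundary value $D_b$. Then {\rm i)} $\Lambda_\theta R^{D_b}=0$. {\rm ii)} If $R^D(X,Y)$ and $R^D(N,X)$, $X,Y\in H$, extend continuously to $M$, then
\begin{equation}\label{e:id}
\delta_bR^{D_b}=2(n-2)\,i_NR^D\quad\text{on }H.
\end{equation}
Consequently, for $n\geq3$ and $D$ as in {\rm ii)}, $D_b$ is a pseudo Yang-Mills field if and only if $i_NR^D=0$ on $H$. For $n=2$, $D_b$ is always a pseudo Yang-Mills field.
\end{theorem}
Here $H$ and $N$ are extended inside as in section 3. Part ii) covers all $D$ of class $C^1$ up to $M$. Part i) was obtained in \cite{BDU}, Corollary 1, for smooth $D$ with $i_NR^D=0$. For $n=2$ the equivalence does not hold in this generality: $D=d+i\,{\rm Re}(z_1dz_2)$ has self-dual curvature, hence is Yang-Mills, and $i_NR^D\neq0$ on $H$.

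\begin{theorem}\label{t:2}
Let $n\geq3$. Every connection $D_b$ on a bundle $E\to M$ with $\Lambda_\theta R^{D_b}=0$ is the boundary value of a Yang-Mills field of $g$, defined near $M$ and satisfying the assumption in Theorem \ref{t:1} {\rm ii)}.
\end{theorem}

\begin{theorem}\label{t:3}
Let $n=2$ and let $E\to M$ be the restriction of a bundle over $\overline\Omega$. Let $D_b$ be any connection on $E$ with $\Lambda_\theta R^{D_b}=0$. Then there are an extension $F\to\overline\Omega$ of $E$ and a Yang-Mills field $D$ on $F$ over $(\Omega,g)$ with boundary value $D_b$. Moreover $D$ has finite energy and $|R^D|_g=O(|\varphi|^s)$ for every $s<3/2$.
\end{theorem}

\begin{corollary}
For $n=2$ the boundary values of Yang-Mills fields on $(\Omega,g)$ are precisely the pseudo Yang-Mills fields on bundles which extend over $\overline\Omega$. For $n\geq3$ the pseudo Yang-Mills fields are precisely the boundary values of those Yang-Mills fields near $M$ which are as in Theorem \ref{t:1} {\rm ii)} and have $i_NR^D=0$ on $H$ along $M$.
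\end{corollary}

\begin{theorem}\label{t:4}
Let $n\geq3$ and let $\B\subset\mathbb{C}^n$ be the unit ball. The trivial bundle of rank $n-1$ over $\partial\B$ carries a connection $D_b$ with $\Lambda_\theta R^{D_b}=0$ which is not the boundary value of any Yang-Mills field on $(\B,g)$, for any extension of the bundle.
\end{theorem}
We do not address uniqueness. Nor do we determine which data admit a global solution when $n\geq3$.

\section{The Bergman metric near the boundary}
\subsection{The collar}
By C. Fefferman's theorem, \cite{Fef}, near $M$ one has $K(z,z)=t^{-n-1}+\Psi_1+\Psi_2\log t$, where $t$ is a smooth defining function, positive in $\Omega$, and $\Psi_j\in C^\infty(\overline\Omega)$. Thus $-\varphi=t+O(t^{n+2}\log t)$. We extend $\theta$ as $\frac i2(\partial-\overline\partial)t$, and $H$, $T$, $N$, $G_\theta$ as the corresponding objects of the level sets $M_t$. Then $N(t)=-2$, $\theta(N)=0$, and $i_Nd\theta=2\varkappa\theta$ for a smooth function $\varkappa$. The flow of $\partial_t=-N/2$ identifies a collar with $M\times[0,t_*]$. Since $\mathcal{L}_N\theta=2\varkappa\theta$, the distribution $H$ does not depend on $t$.

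Multiply $g$ by a constant so that its K\"ahler form is $\frac{i}{2(n+1)}\partial\overline\partial\log K$. Let $g_0$ be the metric with K\"ahler form $\frac12d(\theta/t)$. Then
\begin{equation}\label{e:g}
g_0=(1+\varkappa t)\Big(\frac{dt^2}{4t^2}+\frac{\theta^2}{t^2}\Big)+\frac{G_\theta}{t},\qquad g-g_0=O(t^{5/2}),
\end{equation}
and the last bound holds for all covariant derivatives too. Norms without a subscript are taken with $g$. A $1$-form continuous up to $M$ has norm $O(t^{1/2})$. A $2$-form smooth up to $M$ has norm $O(t)$, and $O(t^{3/2})$ if it vanishes on $H$ along $M$.

The volume form of $g_0$ is $t^{-n-1}dt\,dv_t$, where $dv_t$ is smooth in $t$ and $dv_0$ is a constant multiple of $\theta\wedge(d\theta)^{n-1}$. So the $L^2(g_0)$ product of $2$-forms $R$, $P$ is the integral, against $dt\,dv_t$, of
\begin{multline}\label{e:ip}
t^{1-n}\langle R,P\rangle_H+\frac{t^{2-n}}{1+\varkappa t}\big(\langle i_NR,i_NP\rangle_H+\langle i_TR,i_TP\rangle_H\big)\\
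+\frac{t^{3-n}}{(1+\varkappa t)^2}\langle R(N,T),P(N,T)\rangle .
\end{multline}
In a {\em radial gauge}, where the fibres along each $t$-line are identified by parallel transport, a connection is a family $A(t)$ of connections over $M$, and $\partial_tA=i_{\partial_t}R$. Writing $A_H$ for the restriction to $H$, we have
\begin{equation}\label{e:rad}
|\partial_tA_H|_H\leq Ct^{-3/2}|R|,\qquad|\partial_tA(T)|\leq Ct^{-2}|R| .
\end{equation}

\begin{lemma}\label{l:app}
Let $n\geq3$ and $\Lambda_\theta R^{D_b}=0$. On the pullback of $E$ to the collar set $D^0=D_b-\frac{t}{4(n-2)}\,\delta_bR^{D_b}$. Then $\delta^{D^0}R^{D^0}$ and all its covariant derivatives are $O(t^2)$.
\end{lemma}
{\em Proof}. Let $R=R^{D^0}$ and let $j=\delta^{D^0}R$ be computed with $g_0$. Take $P=d^{D^0}\psi$ in (\ref{e:ip}) and integrate by parts. The components of $j$ are then seen to be smooth up to $M$, with
\begin{gather*}
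j|_H=t\{\delta_bR^{D_b}-2(n-2)i_NR\}+O(t^2),\\
j(T)=\langle R,d\theta\rangle_H+O(t),\qquad j(N)=O(t).
\end{gather*}
Both leading terms vanish on $M$, so the norm of $j$ is $O(t^2)$. Passing from $g_0$ to $g$ adds $O(t^{7/2})$.\qd

\subsection{Rescaling}
About each $p\in M$ take Darboux coordinates in which $\theta|_M=du+\sum(x_jdy_j-y_jdx_j)$ and $G_\theta$ is standard at $p$. These may be chosen with uniform bounds. Let $\tau_\lambda$ multiply $x_j,y_j$ by $\lambda$ and $u,t$ by $\lambda^2$. As $\lambda\to0$, $\tau_\lambda^*g$ converges in $C^\infty_{loc}$, uniformly in $p$, to
\[ \frac{dt^2}{4t^2}+\frac{\theta^2}{t^2}+\frac{|dx|^2+|dy|^2}{t}\quad\text{on}\quad\mathcal{S}=\mathbb{R}^{2n-1}\times(0,\infty). \]
This is the Siegel model of $\B$, with holomorphic sectional curvature $-4$. The Cayley transform identifies $\overline{\mathcal S}$ with $\overline\B$ minus a point. On $\B$, and so on $\mathcal S$, we write $\rho=1-|z|^2$.

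It follows that $g$ has bounded geometry and that, with $h=-\frac12\log t$ and $\Delta=\delta d$,
\begin{equation}\label{e:asy}
\begin{gathered}
{\rm Ric}=-(2n+2)g+o(1),\quad|\nabla h|\to1,\quad\nabla^2h\leq(2+o(1))g,\\
\Delta t^s=(4s(n-s)+o(1))\,t^s .
\end{gathered}
\end{equation}
A smooth connection form is $\frac12\sum R_{ij}(0)\xi^id\xi^j+O(|\xi|^2)$ in the exponential gauge of coordinates $\xi^i$. Hence
\begin{equation}\label{e:cub}
\tau_\lambda^*A=O(\lambda^3)\ \text{in }C^\infty_{loc}\ \text{in that gauge, if $R$ vanishes on $H_p$.}
\end{equation}

Let $d_M$ be the Carnot-Carath\'eodory distance, whose balls of radius $r$ have volume comparable to $r^{2n}$. For $x=(p,t)$, $y=(p',t')$ and $\kappa>n$ put
\[ k_\kappa(x,y)=\Big(\frac{\sqrt{tt'}}{t+t'+d_M(p,p')^2}\Big)^\kappa . \]
On $\B$ this is comparable to $e^{-\kappa\,{\rm dist}(x,y)}$. Integration in $p'$ gives at most $C(tt')^{\kappa/2}(t+t')^{n-\kappa}$, whence
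\begin{equation}\label{e:ker}
\int k_\kappa(x,y)\,t(y)^s\,dV(y)\leq C\,t(x)^s\quad\text{for}\quad n-\tfrac\kappa2<s<\tfrac\kappa2 .
\end{equation}
We shall also use {\em small energy regularity} (cf. \cite{Uh1}, \cite{Nak}): if a smooth Yang-Mills field has small enough $\|R\|_{L^2}$ on a unit ball, then $|\nabla^jR|\leq C_j\|R\|_{L^2}$ on the ball of half the radius. By the Bochner formula and the mean value inequality, $L^2$ may then be replaced by $L^1$ on the right, on a smaller ball.

\section{Boundary values of Yang-Mills fields}
We prove Theorem \ref{t:1}. Let $R=R^D$. Given $\eta>0$, write $D=D_1+a$ with $D_1$ smooth up to $M$ and $|a|\leq\eta t^{1/2}$ near $M$. Then $R=R^{D_1}+d^Da-a\wedge a$. Test $\delta^DR=0$ against $\zeta^2a$, where $\zeta$ is a cut-off on a unit ball. This gives $\|\zeta R\|_{L^2}\leq C\eta t^{1/2}+C_\eta t$. Hence the mean of $|R|$ over the shell $\{\epsilon<t<2\epsilon\}$ is $o(\epsilon^{1/2})$. In the mean over that shell, therefore,
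\begin{equation}\label{e:mean}
|i_NR|_H+|i_TR|_H=o(\epsilon^{-1}),\qquad|R(N,T)|=o(\epsilon^{-3/2}).
\end{equation}
Next let $\chi\in C_0^\infty(1,2)$, and let $f$, $X$, $Y$ be smooth up to $M$. Insert $R=dA+A\wedge A$, integrate by parts once, and use the continuity of $A$. As $\epsilon\to0$ we obtain
\begin{equation}\label{e:w1}
\int\chi(t/\epsilon)\langle R(X,Y),f\rangle\,dt\,dv_t\to0 .
\end{equation}
(A term where $\chi$ is differentiated tends to a multiple of $\int\chi'=0$.) If $X,Y$ are tangent to the level sets, then $\chi$ is never differentiated and
\begin{equation}\label{e:w2}
\frac1\epsilon\int\chi(t/\epsilon)\langle R(X,Y),f\rangle\,dt\,dv_t\to\int\chi\cdot\int_M\langle R^{D_b}(X,Y),f\rangle\,dv_0 .
\end{equation}

Fix $\chi\geq0$, $\chi\not\equiv0$, and put $c=\int s^{1-n}\chi(s)\,ds$. We pass to the limit in $\epsilon^{n-2}\int\langle R,d^D\psi\rangle dV=0$ for two choices of $\psi$, both with $|d^D\psi|=O(\epsilon^{1/2})$. By (\ref{e:g}), replacing $g$ by $g_0$ costs $O(\epsilon^{3/2})$, so we may use (\ref{e:ip}). By (\ref{e:mean}), bounded terms in $i_Nd^D\psi$ and $i_Td^D\psi$ contribute $o(1)$.

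First take $\psi=\chi(t/\epsilon)f\theta$. On $H$ one has $d^D\psi=\chi f\,d\theta$. The only unbounded term of $d^D\psi$ is $\epsilon^{-1}\chi'f\,dt\wedge\theta$, and it contributes $o(1)$ by (\ref{e:w1}). So (\ref{e:w2}) gives $c\int_M\langle R^{D_b},f\,d\theta\rangle_H=0$, which is i).

Now take $\psi=\chi(t/\epsilon)\beta$, with $\beta$ smooth and $\beta(N)=\beta(T)=0$. The unbounded term is $\epsilon^{-1}\chi'dt\wedge\beta$. Under the assumption in ii), the limit of $R$ on $H$ is $R^{D_b}$ by (\ref{e:w2}), and we get
\[ c\int_M\langle R^{D_b},d^{D_b}\beta\rangle_H-2\int s^{2-n}\chi'(s)\,ds\cdot\int_M\langle i_NR,\beta\rangle_H=0 . \]
As $\int s^{2-n}\chi'=(n-2)c$, this is (\ref{e:id}). The remaining statements follow from (\ref{e:EL}).\qd

\section{The Dirichlet problem near the boundary}
Let $n\geq3$, let $D^0$ be as in Lemma \ref{l:app}, and write $d^0$, $\delta^0$, $R^0$ for its operators and curvature. Let $V_\epsilon=\{0<t\leq\epsilon\}$ and let $\nu=-\nabla h/|\nabla h|$ be the outer unit normal along $M_\epsilon$. Fix $0<\alpha<1$ and set
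\[ \|a\|_k=\sup_{x\in V_\epsilon}(\epsilon/t(x))^{7/4}\,|a|_{C^{k,\alpha}(B_1(x)\cap V_\epsilon)} . \]

\begin{lemma}\label{l:lin}
For small $\epsilon$ the problem
\[ (\delta^0d^0+d^0\delta^0)a=f\ \text{in }V_\epsilon,\qquad a(\nu)=0,\quad i_\nu d^0a=k\ \text{on }M_\epsilon, \]
with $\|f\|_0<\infty$ and $k\in C^{1,\alpha}$ tangential, has a unique solution with $\|a\|_2<\infty$. It satisfies $\|a\|_2\leq C(\|f\|_0+|k|_{C^{1,\alpha}})$, with $C$ independent of $\epsilon$.
\end{lemma}
{\em Proof}. For $X$ tangent to $M_\epsilon$ the boundary conditions give $(\nabla_\nu a)(X)=k(X)-a(\nabla_X\nu)$. Use this, the Weitzenb\"ock formula, Kato's inequality, (\ref{e:asy}) and $|R^0|=O(t)$. Where $a\neq0$ we find
\[ \Delta|a|\leq|f|+(2n+2+o(1))|a|,\qquad\nu|a|\leq|k|+(2+o(1))|a| . \]
Let $w=(t/\epsilon)^s$ with $s=7/4$ or $s=3/2$. Then $\Delta w=(4s(n-s)+o(1))w$ and $\nu w=(2s+o(1))w$. As $n\geq3$, we have $4s(n-s)>2n+2$ and $2s>2$. Suppose $|a|/w$ attains a positive maximum $\ell$. At that point either $\Delta(|a|-\ell w)\geq0$, or the point lies on $M_\epsilon$ and $\nu(|a|-\ell w)\geq0$. In both cases
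\begin{equation}\label{e:max}
\ell\leq C\big(\sup|f|/w+\sup|k|\big).
\end{equation}
With $s=3/2$ this gives uniqueness.

For existence work on $\{\epsilon'\leq t\leq\epsilon\}$ and impose $a=0$ on $M_{\epsilon'}$. This is a self-adjoint elliptic problem, injective by (\ref{e:max}), hence solvable. To leading order the conditions on $M_\epsilon$ are of Dirichlet type for the normal component and of Neumann type for the others. So the local Schauder estimates apply, and they are uniform by section 3.2. Together with (\ref{e:max}) for $s=7/4$, they allow us to let $\epsilon'\to0$ and give the bound.\qd

{\em Proof of Theorem \ref{t:2}}. We look for $D=D^0+a$ such that
\begin{equation}\label{e:gf}
\delta^DR^D+d^D\delta^0a=0\ \text{in }V_\epsilon,\qquad a(\nu)=0,\quad i_\nu R^D=0\ \text{on }M_\epsilon .
\end{equation}
Since $a(\nu)=0$, the last condition reads $i_\nu d^0a=-i_\nu R^0$, and the right side is $O(\epsilon)$ in $C^{1,\alpha}$. The equation reads
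\[ (\delta^0d^0+d^0\delta^0)a=-\delta^0R^0+R^0*a+a*\nabla a+a*a*a, \]
where $*$ denotes fixed bilinear contractions. By Lemma \ref{l:app}, $\|\delta^0R^0\|_0\leq C\epsilon^2$. On a ball $\|a\|_2\leq C'\epsilon$ the other terms on the right have Lipschitz constant $O(\epsilon)$. By Lemma \ref{l:lin} and the contraction principle, (\ref{e:gf}) has a solution for small $\epsilon$. It is smooth on $V_\epsilon$ by elliptic regularity.

Put $\phi=\delta^0a$. From $\delta^D\delta^DR^D=0$ we get $\delta^Dd^D\phi=0$, so $|\phi|^2$ is subharmonic, and it tends to $0$ at $M$. The condition $i_\nu R^D=0$ says that $*R^D$ (Hodge star) pulls back to zero on $M_\epsilon$. Then so does its differential, i.e. $(\delta^DR^D)(\nu)=0$. Hence $\nu|\phi|^2=0$, and $\phi=0$ by Hopf's lemma. So $D$ is a Yang-Mills field.

Finally $|a|+|R^D-R^0|=O(t^{7/4})$. By (\ref{e:g}), the components of $a$ in a smooth frame are $O(t^{3/4})$, and $(R^D-R^0)(X,Y)$, $(R^D-R^0)(N,X)$ are $O(t^{1/4})$ for $X,Y\in H$.\qd

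\section{A Liouville theorem}
In this section and the next $n=2$. Let $2<\kappa<3$ and let $a$ be a smooth real $1$-form on $\mathcal S$ with $a(\partial_t)=0$. Assume that $\Phi=da$ satisfies
\begin{equation}\label{e:int}
\int_{\mathcal S}|\Phi|\,\rho^{\kappa/2}\,dV<\infty .
\end{equation}
On compact subsets of $\overline{\mathcal S}$, $\rho$ is comparable to $t$. So (\ref{e:rad}) shows that $a_H(t)$ has a limit $a_H(0)$ in $L^1_{loc}(\mathbb{R}^3)$ and that, on bounded sets,
\begin{equation}\label{e:tr}
\|a_H(t)-a_H(0)\|_{L^1}\leq Ct^{(3-\kappa)/2},\qquad\|a(T)(t)\|_{L^1}\leq Ct^{1-\kappa/2}.
\end{equation}

\begin{proposition}\label{p:L}
If moreover $\delta\Phi=0$, and $a_H(0)$ is a limit in $L^1_{loc}$ of horizontal differentials $d_Hv_k$, then $\Phi=0$.
\end{proposition}
{\em Proof}. The test forms below are those of M. Rumin's complex, \cite{Rum}. Call a $1$-form $b$, smooth on $\overline\B$, {\em admissible} if $db$ vanishes on $H$ along $\partial\B$. Then $|db|=O(\rho^{3/2})$. We claim that
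\begin{equation}\label{e:orth}
\int\Phi\wedge db=0 .
\end{equation}
Let $q\in\partial\B$ be the point at infinity of $\mathcal S$, and suppose first that $b=0$ near $q$. The integral over $\{t>\epsilon\}$ equals $\pm\int_{t=\epsilon}a\wedge db$. There $db|_H=O(\epsilon)$, so by (\ref{e:tr}) the part containing $a(T)$ tends to $0$. The rest tends to $\pm\int_{t=0}a_H(0)\wedge db$. This is zero, because $\int_{t=0}d_Hv_k\wedge db=\int_{t=0}dv_k\wedge db=0$.

For general $b$ use a second Siegel chart, with origin $q$. After subtracting an exact form, $\tau_\lambda^*b=O(\lambda^3)$ by (\ref{e:cub}). Fix a compactly supported cut-off $\zeta$ equal to $1$ near the origin. For a $1$-form $\beta$ put $P\beta=\zeta\beta-c\,\theta$, where the function $c$ is defined by $d\zeta\wedge\beta=c\,d\theta$ on $H$. Then $dP\beta=\zeta\,d\beta$ on $H$. The forms $b_\lambda=\tau_{1/\lambda}^*P\tau_\lambda^*b$ are admissible, they equal $b$ near $q$, and their supports shrink to $q$. Since $\tau_\lambda$ is an isometry,
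\[ |db_\lambda|\leq C\lambda^3(t/\lambda^2)^{3/2}=Ct^{3/2}. \]
Apply the first case to $b-b_\lambda$ and let $\lambda\to0$. By dominated convergence we get (\ref{e:orth}). By (\ref{e:int}) and a cut-off argument, (\ref{e:orth}) also holds for any $b$ with $|b|+|db|=O(\rho^{\kappa/2})$.

We now work on $\B$. The trace of the harmonic form $\Phi$ with respect to the K\"ahler form is a harmonic function. The spherical means of its modulus are nondecreasing and $\int\rho^{\kappa/2}dV=\infty$, so it vanishes by (\ref{e:int}). The self-dual and anti-self-dual parts of $\Phi$ are closed. Therefore
\[ \Phi={\rm Re}\,\phi+dd^cv,\qquad *\Phi={\rm Re}\,\phi-dd^cv, \]
with $\phi$ a holomorphic $2$-form and $v$ a real $g$-harmonic function.

Let $\Pi$ be the projection on a real isotypic component of $U(2)$. Then $\Pi\,{\rm Re}\,\phi$ is the real part of a polynomial holomorphic $2$-form, so it has an admissible primitive. By \cite{Fol}, $\Pi v$ is a finite sum of terms $Y(z)\,{}_2F_1(j,l;j+l+2;|z|^2)$, with $Y$ a harmonic polynomial of bidegree $(j,l)$. Hence $\Pi v=v_1+v_2$, where $v_1\in C^\infty(\overline\B)$ and $v_2$ is $\rho^2\log\rho$ times a smooth function near $\partial\B$. Now $|d^cv_2|+|dd^cv_2|=O(\rho^2\log\rho)$. As $dd^c\Pi v$ is trace-free, the trace of $dd^cv_1$ is $o(\rho)$, which means that $d^cv_1$ is admissible.

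It follows that $\int\Phi\wedge*\Pi\Phi=0$. Integrating over spheres first, this says $\int|\Pi\Phi|^2=0$. As $\Pi$ is arbitrary, $\Phi=0$.\qd

\section{The Dirichlet problem in $\mathbb{C}^2$}
We shall use two known facts.
\begin{itemize}
\item[(A)] (A. Marini, \cite{Mar}.) Let $D_0$ be a smooth connection over a compact Riemannian $4$-manifold with smooth boundary. Then there is a smooth Yang-Mills field, possibly on another bundle, whose energy is at most that of $D_0$ and whose restriction to the boundary is gauge equivalent to that of $D_0$.
\item[(B)] (K. Uhlenbeck, \cite{Uh1}, \cite{Uh2}.) In dimension $4$, a sequence of Yang-Mills fields of bounded energy has a subsequence converging in $C^\infty_{loc}$, up to bundle isomorphisms, away from finitely many points. The limit extends across these points as a smooth Yang-Mills field.
\end{itemize}

\begin{lemma}\label{l:weak}
Under the assumptions of Theorem \ref{t:3} there is a Yang-Mills field $D$ of finite energy over $\Omega$ with the following property. Write $D$, in a radial gauge on a collar, as a family $A(t)$ of connections on a bundle $E'\to M$. Then $A_H(t)$ has a limit $A_H(0)$ in $L^2(M)$, and there is a measurable unitary map $u:E\to E'$ which is parallel along $H$, in the sense of distributions, with respect to $D_b$ and $A_H(0)$.
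\end{lemma}
{\em Proof}. Extend $D_b$ to a smooth connection $D_0$ over $\overline\Omega$ which is the pullback of $D_b$ on the collar. Then $|R^{D_0}|=O(t^{3/2})$, so $D_0$ has finite energy. Apply (A) on the complement of $\{t<\epsilon_k\}$, with $\epsilon_k\to0$, and then (B). We obtain fields $D_k$ of bounded energy and a limit $D$. Shrink the collar so that it contains no exceptional point. In radial gauges based at its inner boundary, $A_k(t)\to A(t)$ smoothly on $E'$ for each $t>0$. By (\ref{e:rad}) and the Cauchy-Schwarz inequality,
\[ \|(A_k(t)-A_k(t'))_H\|_{L^2(M)}\leq Ct^{1/2},\qquad\epsilon_k\leq t'\leq t, \]
and the same holds for $A$. So $A_H(0)$ exists.

By (A) there are unitary maps $u_k:E\to E'$ which are parallel for $D_b$ and $A_k(\epsilon_k)$. Their horizontal derivatives with respect to $D_b$ and $A_k(t)$ thus have $L^2$ norm at most $Ct^{1/2}$. By the subelliptic estimate they are bounded in $W^{1/2,2}(M)$, so a subsequence converges in $L^2$ to a unitary $u$. Let $k\to\infty$ and then $t\to0$.\qd

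\begin{proposition}\label{p:dec}
The field $D$ of Lemma \ref{l:weak} satisfies $|R^D|=O(t^s)$ for every $s<3/2$.
\end{proposition}
{\em Proof}. Take $2<2s<\kappa<3$. On the collar put $f=|R^D|\in L^2$, and let $\mathcal K$ be the integral operator with kernel $k_\kappa$. By (\ref{e:ker}), $\mathcal Kt^s\leq Ct^s$. By (\ref{e:ker}) with exponent $1$ and Schur's test, $\mathcal K$ is bounded on $L^2$. Also $k_\kappa(x,\cdot)$ is bounded in $L^2$, by (\ref{e:ker}) for $k_{2\kappa}$ with exponent $0$, and it tends weakly to $0$ as $t(x)\to0$. So $\mathcal Kf\to0$ at $M$. We claim that for every $\eta>0$
\begin{equation}\label{e:key}
f\leq\eta\,(\mathcal Kf+t^s)\quad\text{for $t$ small enough.}
\end{equation}
Granting this, $f\leq\eta\mathcal Kf+C_\eta t^s$ on the whole collar. Iteration gives
\[ f\leq(\eta\mathcal K)^jf+C_\eta\sum_{i<j}(\eta\mathcal K)^it^s . \]
For small $\eta$ the first term tends to $0$ in $L^2$ and the sum is $O(t^s)$ uniformly in $j$, which proves the proposition.

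Suppose that (\ref{e:key}) fails at points $x_k=(p_k,\lambda_k^2)$ with $\lambda_k\to0$. Put $m_k=\mathcal Kf(x_k)+\lambda_k^{2s}$, so that $m_k\to0$. Pull $D$ back by $\tau_{\lambda_k}$ in the Darboux chart at $p_k$. We obtain Yang-Mills fields, with curvatures $R_k$, on sets exhausting $\mathcal S$. At the point $o=(0,1)$ we have $|R_k(o)|>\eta m_k$. For every bounded set $W\subset\mathcal S$ and large $k$,
\begin{equation}\label{e:L1}
\int_W|R_k|\,\rho^{\kappa/2}\,dV\leq Cm_k,
\end{equation}
with $C$ independent of $W$.

The energy on compact sets tends to $0$. So small energy regularity gives $|\nabla^jR_k|=O(m_k)$ on compact sets. Choose frames by parallel transport along the rays from $o$ in $\{t=1\}$ and then along the $t$-lines. The connection forms $A_k$ are $O(m_k)$ in $C^\infty_{loc}$, and a subsequence of $A_k/m_k$ converges to a form $a$ such that
\[ a(\partial_t)=0,\quad\delta da=0,\quad|da(o)|\geq\eta,\quad\int|da|\,\rho^{\kappa/2}dV<\infty . \]
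By (\ref{e:L1}) the first estimate in (\ref{e:tr}) holds uniformly for $A_k/m_k$. Therefore $A_{k,H}(0)/m_k\to a_H(0)$ in $L^1_{loc}(\mathbb{R}^3)$.

In the exponential gauge at $p_k$, the rescaled connection forms $B_k$ of $D_b$ are $O(\lambda_k^3)=o(m_k)$, by (\ref{e:cub}). The map $u$ is represented by unitary matrices $u_k$ with
\[ d_Hu_k+A_{k,H}(0)\,u_k=u_kB_{k,H}. \]
So $d_Hu_k\to0$ in $L^1_{loc}$. By the Poincar\'e inequality, \cite{Jer}, a subsequence of $u_k$ converges almost everywhere to a constant unitary matrix $u_\infty$. Dividing the last equation by $m_k$, we find that $d_H(-u_ku_\infty^{-1}/m_k)\to a_H(0)$ in $L^1_{loc}$. Proposition \ref{p:L}, applied to each real component of $a$, gives $da=0$. This contradicts $|da(o)|\geq\eta$.\qd

{\em Proof of Theorem \ref{t:3}}. Take $s>1$ in Proposition \ref{p:dec}. By (\ref{e:rad}), $A(t)$ converges uniformly to a continuous connection $A(0)$ on $E'$. Let $\nabla^t$ be the connection on ${\rm Hom}(E,E')$ induced by $D_b$ and $A(t)$. For sections $X,Y$ of $H$ and $t>0$ we have $R^{D_b}(X,Y)=0$, so
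\[ \nabla^t_{[X,Y]}u=[\nabla^t_X,\nabla^t_Y]u-R^{A(t)}(X,Y)\,u . \]
Now $\nabla^t_Xu=(A(t)-A(0))(X)u\to0$ uniformly, $A(t)$ is bounded, and $R^{A(t)}(X,Y)=O(t^{s-1})$. Hence the right side tends to $0$ as a distribution. As $H$ and its brackets span $T(M)$, we get $\nabla^0u=0$. So $u$ is Lipschitz, then $C^1$, and it carries $D_b$ to $A(0)$.

Extend $u$ over the collar as a unitary map which is $C^1$ up to $M$ and smooth for $t>0$ (mollify at scale $t$ and take the unitary part). Use it to identify the bundle of $D$ over the collar with the pullback of $E$. This defines $F\to\overline\Omega$, and $D$ has boundary value $D_b$.\qd

\section{Nonexistence for $n\geq3$}
Now $\Omega=\B$ and $n\geq3$. Up to a constant factor $t=\rho$, and the $t$-lines are the radii.

\subsection{Boundary regularity}
The Hodge Laplacian on $1$-forms of $\B$ has a bounded inverse $\mathcal G$ on $L^2$. Away from the diagonal the kernel of $\mathcal G$ and its derivatives are $O(e^{-(2n-1){\rm dist}})$ (cf. \cite{Biq}, Ch. I.2, and \cite{CaPe}; the indicial exponents in $\rho$ are $0,\frac12,n-\frac12,n$).

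\begin{lemma}\label{l:reg}
Let $D$ be a Yang-Mills field on $\B$ with boundary value $D_b$, and let $D^0$ be as in Lemma \ref{l:app}. Identify the fibres along each radius with the fibre at its end point, by $D$-parallel transport. This identification is $C^1$ and, with respect to it, $D-D^0\to0$ uniformly at $M$ and $|R^D-R^{D^0}|=O(\rho^2)$.
\end{lemma}
{\em Proof}. Trivialize $F$, extend $D^0$ smoothly over $\overline\B$, and write $D=D^0+a$, $P=R^D-R^{D^0}$. Then $a=o(\rho^{1/2})$. By Theorem \ref{t:1} i), Lemma \ref{l:app} applies, so
\[ P=d^Da-a\wedge a,\qquad|d^DP|+|\delta^DP|\leq C(\rho^2+\rho|a|). \]
Suppose $|a|\leq C\rho^s$ with $\frac12\leq s\leq2$. Pairing the first identity with $\zeta^2P$, for a cut-off $\zeta$, bounds $P$ by $C\rho^s$ in $L^2$ on unit balls. The $L^p$ estimates for $d+\delta$ then give $|P|\leq C\rho^s$ pointwise.

If $s\leq\frac32$ we improve $s$ to $s+\frac12$ by a change of gauge. The connection forms are $O(\rho^{1/2})$, so $\delta da=\delta q+k$ with $|q|+|k|\leq C\rho^{s+1/2}$. By (\ref{e:ker}), $c=\mathcal G(\delta q+k)$ is $O(\rho^{s+1/2})$. The function $\delta c$ is harmonic and decays, so it vanishes, and $\delta d(a-c)=0$.

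Given a compactly supported $2$-form $\psi$, let $b=\mathcal G\delta\psi$. In the same way $\delta b=0$, so $\delta db=\delta\psi$. Also $b$ and its derivatives are $O(\rho^{n-1/2})$. Test $\delta d(a-c)=0$ against $b$, cut off in the shell $\{\epsilon<\rho<2\epsilon\}$. The shell has volume $O(\epsilon^{-n})$ and $a-c=o(\rho^{1/2})$, so the error tends to $0$. Hence $\int\langle a-c,\delta\psi\rangle=0$, and $a-c=d\phi$.

Since $|d\phi|\leq C\rho^s$, the function $\phi$ extends continuously to $M$. Its boundary value is constant, because $d\phi=o(\rho^{1/2})$. Normalizing, $|\phi|\leq C\rho^s$. The gauge transformation $e^{-\phi}$ is the identity on $M$, and it replaces $a$ by $c+O(\rho^{1/2}|\phi|)=O(\rho^{s+1/2})$.

After three such steps $|a|+|P|=O(\rho^2)$. Radial transport from $M$ for $D$ then differs from that for $D^0$ by $1+O(\rho^2)$, which preserves the bound on $P$. The components of $i_{\partial_t}R^D$ are bounded. So in a radial gauge based at an interior level, $A(t)$ converges uniformly as $t\to0$. The gauge transformation $v$ leading to that gauge is continuous up to $M$ and $dv=vA-A'v$, where $A$, $A'$ are the two connection forms. Hence $v$ is $C^1$ up to $M$, and the remaining assertions follow.\qd

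\subsection{A vector field}
For a $2$-form $P$ with values in a bundle with connection $D$, let $S_P=\frac12|P|^2g-\langle i_\cdot P,i_\cdot P\rangle$ be its stress-energy tensor. Then (cf. \cite{Bai})
\begin{equation}\label{e:div}
|{\rm div}\,S_P|\leq C|P|\,(|d^DP|+|\delta^DP|).
\end{equation}
If a symmetric tensor $B$ has eigenvalues $\lambda_i$, then in an eigenbasis
\begin{equation}\label{e:eig}
\langle S_P,B\rangle=\sum_{i<j}(\tfrac12{\rm tr}B-\lambda_i-\lambda_j)|P_{ij}|^2 .
\end{equation}
Write $z=(z_1,z')$ and $e_1=(1,0)$. Let $\Gamma$ be the geodesic joining $\pm e_1$, and let $\Sigma=\{z\in\B:{\rm Re}\,z_1=0\}$. The translations along $\Gamma$ are
\[ \gamma_L(z)=\frac{(z_1\cosh L+\sinh L,\;z')}{\cosh L+z_1\sinh L}. \]
For $x\in\Sigma$ let $r={\rm dist}(x,\cdot)$, so that $\cosh^{-2}r=\rho(x)\rho(z)/|1-\langle z,x\rangle|^2$. For large $L$, $\gamma_{\pm L}$ maps $\{|z_1|\leq\frac12\}$ close to $\pm e_1$. On that set, uniformly in $x$,
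\begin{equation}\label{e:far}
e^{-2r}\circ\gamma_{\pm L}\asymp\rho(x)\,e^{-2L}\rho .
\end{equation}

\begin{lemma}\label{l:X}
Let $\sigma=n-\frac{13}4$. For each $x\in\Sigma$ there are a vector field $X$ and a function $w>0$ on $\B$ with the following properties, where $c,C,\mu>0$ depend only on $n$.
\begin{itemize}
\item[a)] $|X|\leq Cw$ and $\langle S_P,\nabla X\rangle\geq cw|P|^2$ for all $P$.
\item[b)] $c\,e^{-(2n-5)r}\leq w\leq C_x\rho^\sigma$.
\item[c)] For large $L$, $w\circ\gamma_{\pm L}\asymp\lambda\rho^\sigma$ on $\{|z_1|\leq\frac12\}$, uniformly in $x$, for a number $\lambda\leq e^{-\mu L}$.
\end{itemize}
\end{lemma}
{\em Proof}. For any function $h$, the field $X_1=e^{-2\sigma h}\nabla h$ satisfies
\begin{equation}\label{e:X1}
e^{2\sigma h}\langle S_P,\nabla X_1\rangle=\langle S_P,\nabla^2h\rangle-\sigma|\nabla h|^2|P|^2+2\sigma|i_{\nabla h}P|^2 .
\end{equation}
Let $n\geq4$, so that $\sigma>0$, and take $h=\log\cosh r$. The eigenvalues of $\nabla^2h$ are $1\pm\tanh^2r$ and $1$, the last with multiplicity $2n-2$. By (\ref{e:eig}) the right side of (\ref{e:X1}) is at least $(n-3-\sigma)|P|^2=\frac14|P|^2$. We take $X=X_1$ and $w=\cosh^{-2\sigma}r$. Then b) is clear and c) follows from (\ref{e:far}).

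Let $n=3$, so that $\sigma=-\frac14$. The Busemann functions $b_\pm=\frac12\log(|1\mp z_1|^2/\rho)$ have Hessian eigenvalues $0$ (along $\nabla b_\pm$), $2,1,1,1,1$. By (\ref{e:eig}), $\langle S_P,\nabla^2b_\pm\rangle\geq|i_{\nabla b_\pm}P|^2$. Put $\psi=|1-z_1^2|$ and
\[ h=\tfrac12(b_++b_-)=\tfrac12\log(\psi/\rho)\geq0 . \]
Then $\langle S_P,\nabla^2h\rangle\geq|i_{\nabla h}P|^2$, and (\ref{e:X1}) gives
\[ \langle S_P,\nabla X_1\rangle\geq\tfrac14e^{h/2}|\nabla h|^2|P|^2 . \]
The function $h$ is convex and $\gamma_L$-invariant, and its critical set is $\Gamma$. So $|\nabla h|$ is bounded below outside every tube about $\Gamma$.

Let $Y$ be the gradient of $\frac12{\rm dist}(\cdot,\Gamma)^2$. On $\Gamma$ the eigenvalues of $\nabla Y$ are $0,1,1,1,1,1$. So $\langle S_P,\nabla Y\rangle\geq\frac14|P|^2$ in a thin tube. Cut $Y$ off invariantly inside this tube and add a small multiple of it to $X_1$. The resulting field $X_2$ satisfies a) with weight $e^{h/2}$.

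Finally $\log\psi=b_++b_-+\log\rho$ has gradient of norm at most $4$. So for small $\mu\in(0,\frac14]$, a) holds with $X=\psi^\mu X_2$ and $w=\psi^\mu(\psi/\rho)^{1/4}$. As $\psi(x)\geq1$, we have $w\geq e^{-4\mu r}$, whence b). Also $\psi\circ\gamma_{\pm L}\asymp e^{-2L}$ on $\{|z_1|\leq\frac12\}$, whence c).\qd

\subsection{Proof of Theorem \ref{t:4}}
{\em The data.} By R. Bott, \cite{Bot}, $\pi_{2n-2}(U(n-1))$ is cyclic of order $(n-1)!\geq2$. Fix a class $\alpha\neq0$ in it and a small open ball $U\subset M\cap\{|z_1|<\frac12\}$. Let $E_\pm$ be the bundles over $M$ with clutching classes $\pm\alpha$, trivialized outside a compact subset of $U$. Choose connections $B_\pm$ on them which are trivial outside that subset. Adding a form $f\theta$ supported there, we arrange that $\Lambda_\theta R^{B_\pm}=0$.

For large $L$ let $(E,D_b)$ be the image of $(E_\pm,B_\pm)$ over $\gamma_{\pm L}(U)$, and the trivial bundle with a parallel unitary frame $e$ elsewhere. The class of $E$ is $\alpha-\alpha$, so $E$ is trivial. By CR invariance $\Lambda_\theta R^{D_b}=0$. Suppose that $D_b$ is the boundary value of a Yang-Mills field $D$ on $F\to\overline\B$. We derive a contradiction for large $L$. Unless stated otherwise, constants are independent of $L$, $D$ and $x\in\Sigma$.

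{\em An a priori estimate.} Let $Q=U\times(0,t_0]$, with $t_0$ small and to be chosen. Let $D^0_\pm$ be given by Lemma \ref{l:app} for $B_\pm$. By Lemma \ref{l:reg}, in the radial gauge $\gamma_{\pm L}^*D=D^0_\pm+a_\pm$ on $Q$, where $a_\pm\to0$ at $t=0$ and
\[ \partial_ta_\pm=i_{\partial_t}\big(\gamma_{\pm L}^*R^D-R^{D^0_\pm}\big). \]
Let $\chi$ be a cut-off equal to $1$ on $[0,\frac12]$ and supported in $[0,1)$. Let $\Phi$ be the $2$-form on $\B$ such that $\gamma_{\pm L}^*\Phi=\chi(t/t_0)R^{D^0_\pm}$ on $Q$, and $\Phi=0$ elsewhere. Put $P=R^D-\Phi$.

Lemma \ref{l:reg}, applied to $D$ and to $\gamma_{\pm L}^*D$, gives $P=O(\rho^2)$, with a constant depending on $D$. So $\int w|P|^2dV<\infty$ by Lemma \ref{l:X} b). The forms $d^DP$ and $\delta^DP$ vanish outside $\gamma_{\pm L}(Q)$. Pulled back to $Q$ they satisfy, by Lemma \ref{l:app},
\begin{equation}\label{e:src}
|d^DP|+|\delta^DP|\leq C(t_0)\,t^2+Ct_0|a_\pm| .
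\end{equation}
Hardy's inequality states that $\int_0^{t_0}t^\beta|a|^2dt\leq C_\beta\int_0^{t_0}t^{\beta+2}|\partial_ta|^2dt$ for $\beta<-1$ and $a(0)=0$. Apply it to the horizontal part of $a_\pm$ with $\beta=\sigma-n$, and to $a_\pm(T)$ with $\beta=\sigma-n+1$. We get
\begin{equation}\label{e:H}
\int_Qt^\sigma|a_\pm|^2dV\leq C\int_Qt^\sigma|\gamma_{\pm L}^*P|^2dV+C(t_0),
\end{equation}
where $C$ does not depend on $t_0$.

The vector field $S_P(X,\cdot)$ is integrable on the complete manifold $\B$, so its divergence integrates to zero. By (\ref{e:div}), Lemma \ref{l:X} a) and the Cauchy-Schwarz inequality,
\[ \int w|P|^2dV\leq C\int w\,(|d^DP|+|\delta^DP|)^2dV . \]
Note that $\int_Qt^{\sigma+4}dV<\infty$. By (\ref{e:src}), (\ref{e:H}) and Lemma \ref{l:X} c), the right side is at most $Ct_0^2\int w|P|^2dV+C(t_0)\lambda$. Fixing $t_0$ small, we obtain
\begin{equation}\label{e:apr}
\int w|P|^2dV\leq Ce^{-\mu L}.
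\end{equation}

We deduce that, as $L\to\infty$ and uniformly in $x\in\Sigma$ and $D$,
\begin{equation}\label{e:I}
I(x):=\int_\B\frac{|R^D|\;dV}{\sinh^{2n-2}r\,\cosh r}\longrightarrow0 .
\end{equation}
Indeed, on $B_1(x)$ we have $P=R^D$ by (\ref{e:far}). So (\ref{e:apr}) and small energy regularity show that $R^D\to0$ uniformly on $B_{1/2}(x)$. Outside this ball the weight in (\ref{e:I}) is $O(e^{-(2n-1)r})$. The contribution of $P$ tends to $0$ by (\ref{e:apr}) and the Cauchy-Schwarz inequality, because $\int w^{-1}e^{-(4n-2)r}dV\leq C$ by Lemma \ref{l:X} b). The contribution of $\Phi$ is $O(e^{-(2n-1)L})$, by (\ref{e:far}) and $|\gamma_{\pm L}^*\Phi|\leq C\rho$.

{\em The contradiction.} An automorphism taking $0$ to $x$ carries the standard probability measure and Levi form of $M$ to a measure $m_x$ and a Levi form $G_x$. Their ratios to the standard ones are $\omega_x^n$ and $\omega_x$, where $\omega_x(p)=\rho(x)/|1-\langle p,x\rangle|^2$. Near $\pm e_1$ we have $\omega_x\leq4$ for all $x\in\Sigma$. So, given $\eta>0$, there is a smooth $\zeta:M\to[0,1]$, vanishing near $\pm e_1$ and equal to $1$ near $\partial\Sigma$, such that
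\[ \int_M\big(1-\zeta+|d_H\zeta|_{G_x}\big)\,dm_x\leq\eta\quad\text{for all }x\in\Sigma . \]
For large $L$ the frame $e$ is defined on the support of $\zeta$.

Let $u_x(p):\mathbb{C}^{n-1}\to F_x$ be the parallel translate of $e(p)$ along the geodesic ray from $p$ to $x$. Work in the geodesic polar gauge at $x$. The connection form vanishes at $r=0$, and its horizontal part has $r$-derivative at most $C\sinh r\,|R^D|$ in the $G_x$-norm. At $r=\infty$ it represents $D_b$, by Lemma \ref{l:reg}, and $u_x$ is parallel for it. Since $dV$ is a constant multiple of $\sinh^{2n-1}r\cosh r\,dr\,dm_x$, it follows that
\[ \int_M\zeta\,|d_Hu_x|_{G_x}\,dm_x\leq C\,I(x). \]
Put $v(x)=\int_M\zeta u_x\,dm_x$. By the Poincar\'e inequality, \cite{Jer}, on the standard sphere,
\[ \int_M|\zeta u_x-v(x)|\,dm_x\leq C(\eta+I(x)). \]
Take $\eta$ small and then $L$ large. By (\ref{e:I}), $v(x)$ is close to a unitary map, hence invertible, for every $x\in\Sigma$.

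The ray from $x$ to $p$ is a segment or a circular arc, of Euclidean length at most $\frac\pi2|x-p|$, and $D$ is continuous on $\overline\B$. Also $m_x$ tends to the Dirac mass at $q$ as $x\to q\in\partial\Sigma$. Hence $v$ is a continuous frame of $F$ over $\overline\Sigma$, equal to $e$ on $\partial\Sigma$.

Consider the topological sphere $\overline\Sigma\cup(M\cap\{{\rm Re}\,z_1\geq0\})$. On it, $v$ and $e$ together trivialize $F$ outside $\gamma_L(U)$, so the clutching class of $F$ there is $\pm\alpha\neq0$. But this sphere bounds a half ball, over which $F$ is trivial. This contradiction proves Theorem \ref{t:4}.\qd

\begin{thebibliography}{99}
\bibitem{Bai} P. Baird, {\em Stress-energy tensors and the Lichnerowicz Laplacian}, J. Geom. Phys., 58 (2008), 1329-1342.
\bibitem{BDU} E. Barletta, S. Dragomir \& H. Urakawa, {\em Yang-Mills fields on CR manifolds}, J. Math. Phys., 47 (2006); arXiv:math/0605388.
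\bibitem{Biq} O. Biquard, {\em M\'etriques d'Einstein asymptotiquement sym\'etriques}, Ast\'erisque, 265 (2000).
\bibitem{Bot} R. Bott, {\em The space of loops on a Lie group}, Michigan Math. J., 5 (1958), 35-61.
\bibitem{CaPe} G. Carron \& E. Pedon, {\em On the differential form spectrum of hyperbolic manifolds}, Ann. Sc. Norm. Super. Pisa (5), 3 (2004), 705-747.
\bibitem{Fef} C. Fefferman, {\em The Bergman kernel and biholomorphic mappings of pseudoconvex domains}, Invent. Math., 26 (1974), 1-65.
\bibitem{Fol} G.B. Folland, {\em Spherical harmonic expansion of the Poisson-Szeg\H{o} kernel for the ball}, Proc. Amer. Math. Soc., 47 (1975), 401-408.
\bibitem{GLWZ} A.R. Gover, E. Latini, A. Waldron \& Y. Zhang, {\em Conformally compact and higher conformal Yang-Mills equations}, arXiv:2311.11458.
\bibitem{GrLe} C.R. Graham \& J.M. Lee, {\em Smooth solutions of degenerate Laplacians on strictly pseudoconvex domains}, Duke Math. J., 57 (1988), 697-720.
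\bibitem{HaLi} R. Hardt \& F-H. Lin, {\em A remark on $H^1$ mappings}, Manuscripta Math., 56 (1986), 1-10.
\bibitem{Jer} D. Jerison, {\em The Poincar\'e inequality for vector fields satisfying H\"ormander's condition}, Duke Math. J., 53 (1986), 503-523.
\bibitem{Mar} A. Marini, {\em Dirichlet and Neumann boundary value problems for Yang-Mills connections}, Comm. Pure Appl. Math., 45 (1992), 1015-1050.
\bibitem{Nak} H. Nakajima, {\em Compactness of the moduli space of Yang-Mills connections in higher dimensions}, J. Math. Soc. Japan, 40 (1988), 383-392.
\bibitem{PeRi} M. Petrache \& T. Rivi\`ere, {\em The resolution of the Yang-Mills Plateau problem in super-critical dimensions}, arXiv:1306.2010.
\bibitem{Pri} P. Price, {\em A monotonicity formula for Yang-Mills fields}, Manuscripta Math., 43 (1983), 131-166.
\bibitem{Rum} M. Rumin, {\em Formes diff\'erentielles sur les vari\'et\'es de contact}, J. Differential Geom., 39 (1994), 281-330.
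\bibitem{Uh1} K. Uhlenbeck, {\em Removable singularities in Yang-Mills fields}, Comm. Math. Phys., 83 (1982), 11-29.
\bibitem{Uh2} K. Uhlenbeck, {\em Connections with $L^p$ bounds on curvature}, Comm. Math. Phys., 83 (1982), 31-42.
\bibitem{Usu} M. Usula, {\em Yang-Mills connections on conformally compact manifolds}, arXiv:2006.12315.
\end{thebibliography}
\end{document}
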